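# The nonsolvable finite groups that act on homology 3-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonsolvable finite groups that admit an orientation-preserving action on an integral homology 3-sphere. Zimmermann reduced this problem to two infinite families of groups, which were expected not to act. We prove that a group in either family acts if and only if an explicit, decidable condition on units in cyclotomic fields holds. Each family has infinitely many members that act and infinitely many that do not. In particular, there are finite groups that act non-freely on homology 3-spheres and are not isomorphic to subgroups of $SO(4)$.

## 1. Introduction

A *homology sphere* is a closed 3-manifold with the integral homology of $S^3$. All actions are smooth, faithful and orientation-preserving.

Flapan and Yu [FY] compared symmetries of spatial graphs in homology spheres with those in $S^3$. For 3-connected graphs they reduced the comparison to periodic homeomorphisms, and they found an automorphism realizable in the Poincaré sphere but not in $S^3$. For whole groups of symmetries, the comparison leads to a classical question: which finite groups act on homology spheres?

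### Known results

The finite groups acting on $S^3$ are the finite subgroups of $SO(4)$ [DL]. By Milnor [Mi1] and Lee [Le], the other groups that could act *freely* on a homology sphere are the Milnor groups $Q(8a,b,c)$ with $a$ odd, possibly times a cyclic group of coprime order. Milgram [Mg] and Madsen [Ma] showed that some of these act and some do not; see [Ha].

Let $L$ be the binary icosahedral group and let $Q=\{\pm1,\pm i_1,\pm i_2,\pm i_3\}$ be the quaternion group. Let $n_1,n_2,n_3$ be pairwise coprime odd positive integers, at least two of them greater than 1. Put $n=n_1n_2n_3$ and $A=A_1\times A_2\times A_3$, with $A_j$ cyclic of order $n_j$. The Milnor group is
$$C=Q(8n_1,n_2,n_3)=A\rtimes Q,$$
where $i_j$ centralizes $A_j$ and inverts the other two factors. Write $\circ$ for the product with central involutions identified, and $z$ for that involution. Put
$$G(n_1,n_2,n_3)=L\circ C,\qquad G'(a,b)=L\circ(Q_{4a}\times \mathbb Z/b).$$
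Here $Q_{4a}$ is the binary dihedral group of order $4a$, and $G'(a,b)$ is the subgroup $L\circ(A\rtimes\langle i_2\rangle)$ of $G(a,b,1)$.

**Theorem** (Zimmermann [Z1]; see also [Z2, §3]). *A nonsolvable finite group acting on a homology sphere is isomorphic to a subgroup of $SO(4)$, to some $G(n_1,n_2,n_3)$, or to some $G'(a,b)$.*

No group in either family was known to act, and Mecchia and Zimmermann [MZ] expected that none does. More generally, Zimmermann asked whether any finite group outside $SO(4)$ acts non-freely on a homology sphere [Z2, Question 1(i)]. He proposed the solvable groups $Q\circ(Q_{4a}\times\mathbb Z/b)$ and $\mathbb Z/4\circ Q(8a,b,c)$ as test cases [Z2, Question 2].

### New results

Fix embeddings $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. For an invertible matrix $X$ over a group ring $RH$, let $\operatorname{Det}X$ be the function $\chi\mapsto\det\chi(X)$ on representations of $H$. These functions form a group $\operatorname{Det}(RH)$. Let $\mathcal U(H)$ be the group of Galois-equivariant functions $\operatorname{Irr}(H)\to\overline{\mathbb Q}^{\times}$ that lie in $\operatorname{Det}(\mathbb Z_\ell H)$ for every prime $\ell$.

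Suppose $\gcd(n,30)=1$ and put $N=L\times A$. Label the irreducible characters of $N$ by pairs $(\rho,\zeta)$, where $\rho\in\operatorname{Irr}(L)$ and $\zeta^n=1$. The group $J=(\mathbb Z/2)^3$ acts on $N$ and on its characters by inverting the three factors of $A$ independently. For $k=2,3,5$ choose $x_k\in L$ of order $2k$. For $\zeta\ne1$ define
$$F(\rho,\zeta)=\frac{\prod_{k=2,3,5}\det\big(\zeta^{30/k}\rho(x_k)-\zeta^{-30/k}\big)}{\det\big(\zeta^{30}\rho(z)-\zeta^{-30}\big)} .$$
These numbers are tabulated in §6. They satisfy $F(\rho,\zeta^{-1})=F(\rho,\zeta)$. Our condition on $(n_1,n_2,n_3)$ is:

> **(S)** There is $w\in\mathcal U(N)$ such that $wF$ is $J$-invariant.

The group $\mathcal U(N)$ is a finite-index subgroup of a product of unit groups of abelian number fields, cut out by finitely many computable congruences. So (S) is a system of linear equations in a finitely generated abelian group, and it is decidable.

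**Theorem A.** *A nonsolvable finite group acts on a homology sphere if and only if it is isomorphic to one of the following:*

1. *a subgroup of $SO(4)$;*
2. *$G(n_1,n_2,n_3)$, where $\gcd(n,30)=1$ and (S) holds;*
3. *$G'(a,b)$, where $(a,b,1)$ is as in 2.*

**Theorem B.**

*(a) Suppose (S) holds and a prime $p\equiv3\pmod4$ divides one $n_j$. Then every prime dividing the other two is $\equiv1$ or $49\pmod{120}$.*

*(b) There are infinitely many primes $q\equiv9\pmod{80}$ modulo which $2$, $3$ and $-5$ have odd multiplicative order. For each such $q$, the triple $(p,q,1)$ satisfies (S) for infinitely many primes $p$.*

For example, $G'(7,11)$ acts on no homology sphere, while infinitely many groups in each family do act. For the pairs in (b), Zimmermann's two solvable test groups are subgroups of $G(p,q,1)$, so they act too. All these groups contain $(\mathbb Z/2)^2$, so their actions are not free, and none embeds in $SO(4)$ [Z2, §3]. This answers Question 1(i) of [Z2] affirmatively. We do not classify the solvable groups.

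**Corollary C.** *There is a 3-connected graph in a homology sphere whose orientation-preserving topological symmetry group does not embed in that of any 3-connected graph in $S^3$.*

*Proof.* Take the 1-skeleton of an invariant triangulation for one of the new actions. For 3-connected graphs in $S^3$, the symmetry group embeds in $SO(4)$ by [FNPT] and [DL]. ∎

The function $F$ is the Reidemeister torsion of the linear action of $N$ on $S^3$. The use of torsion and unit congruences follows Milgram and Madsen, and the local-to-global treatment of Hermitian forms follows Wall [Wa]. The key point here is that the axes of involutions allow enough extra surgeries to remove every obstruction except torsion. That fixed sets enlarge the supply of surgeries is familiar in high dimensions [Mo].

## 2. Determinants

In §§2, 4 and 5 we assume $\gcd(n,30)=1$ and write $G=G(n_1,n_2,n_3)$. We call the involutions of $G$ other than $z$ *half-turns*. They are the products $lc$, where $l\in L$ and $c\in C$ have order 4.

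Functions on irreducible characters are extended multiplicatively to virtual characters. A function $f$ is *self-conjugate* if $f(\bar\chi)=f(\chi)$ for all $\chi$. Let $R$ be the ring of integers of a finite extension of $\mathbb Q_\ell$. We use three facts.

- **(D1)** Let $H'\le H$. If $f\in\operatorname{Det}(RH')$, then $\chi\mapsto f(\chi|_{H'})$ lies in $\operatorname{Det}(RH)$. If $f=\operatorname{Det}X\in\operatorname{Det}(RH)$, then $f_{H'}:\theta\mapsto f(\operatorname{Ind}\theta)$ is the determinant of $X$ regarded as a map of free $RH'$-modules.
- **(D2)** Every element of $\operatorname{Det}(RH)$ is the determinant of a unit of $RH$. If $\ell\nmid|H|$, then $RH$ is a product of matrix rings over unramified extensions of $R$, and every equivariant unit-valued function lies in $\operatorname{Det}(RH)$.
- **(D3)** (Taylor [Ta].) If $R'/R$ is unramified, every element of $\operatorname{Det}(R'H)$ that is Galois-equivariant over $R$ lies in $\operatorname{Det}(RH)$.

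Let $*$ be the conjugate transpose induced by $g\mapsto g^{-1}$. A matrix $E$ over $\mathbb ZG$ or $\mathbb Z_\ell G$ is **admissible** if $E^*=E$ and the coefficient of $z$ in each diagonal entry is divisible by 2. Equivalently, $E^*=E$ and the coefficient of $z$ in $xEy^*$ is an even bilinear form in $x,y$. So admissibility is preserved by $E\mapsto XEX^*$, and hence by inversion. The determinants of invertible admissible matrices over $\mathbb Z_\ell G$, of all sizes, therefore form a group $\mathrm{HDet}_\ell$.

**Lemma 2.1.** *Let $V$ be an absolutely irreducible $G$-module over any field, with a nonzero invariant bilinear form $b$. Then $b(tv,v)\ne0$ for some half-turn $t$ and some $v\in V$. In particular, $b$ is symmetric.*

*Proof.* We may assume the field algebraically closed. Then $V$ is a tensor product of self-dual irreducible modules for $L$ and $C$. It suffices to find, for each factor, an element $g$ of order 4 and a vector $v$ with $b(gv,v)\neq0$.

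Consider $L$. In characteristic $\ne2$, the form is symmetric if $z$ acts as $1$ and alternating if $z$ acts as $-1$. This is standard in characteristic 0, and all irreducible modules in odd characteristic lift. So $b(g\,\cdot,\cdot)$ is symmetric and nonzero for every $g$ of order 4. In characteristic 2, the irreducible modules of $L/\langle z\rangle=SL_2(4)$ are the trivial one, the two natural ones, and their tensor product. A transvection works for each.

Consider $C$, and let $\psi$ be a character of $A$ occurring in the module. If $\psi=1$, we have a $Q$-module, which is either one-dimensional or covered by the first argument. Otherwise the stabilizer of $\psi$ in $Q$ is cyclic, so the $\psi$-eigenspace is a line. By self-duality, some $i_j$ carries this line to the $\psi^{-1}$-eigenline, with which it pairs nontrivially.

Finally, $b$ is symmetric or skew, and $b(tv,v)=b(v,tv)\ne0$, so it is symmetric. ∎

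Call a unit-valued function $f$, equivariant over $\mathbb Q_\ell$, *modular* if $f(\chi)\equiv1$ modulo the maximal ideal whenever the virtual character $\chi$ vanishes on all $\ell$-regular elements. Elements of $\operatorname{Det}(\mathbb Z_\ell H)$ are modular.

**Lemma 2.2.** *Let $\ell$ be odd and let $f$ be a modular function for a finite group $H$.*

*(a) Some odd power of $f$ lies in $\operatorname{Det}(\mathbb Z_\ell H)$.*

*(b) If $H=G$, $f$ is self-conjugate and $f^4\in\operatorname{Det}(\mathbb Z_\ell G)$, then $f$ is the determinant of a Hermitian unit of $\mathbb Z_\ell G$.*

*Proof.* The reduction of $f$ is an equivariant function on the simple modules in characteristic $\ell$. It is therefore the determinant of a unit of $\mathbb F_\ell H/\mathrm{rad}$. Lift this unit to $x\in\mathbb Z_\ell H$.

Then $f_1=f/\operatorname{Det}x$ lies in the pro-$\ell$ group $\mathcal P$ of equivariant functions with values in principal units. The subgroup $\mathcal P\cap\operatorname{Det}(\mathbb Z_\ell H)$ is open in $\mathcal P$, since it contains the determinants of central units near 1. This proves (a).

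In (b), Lemma 2.1 shows that $*$ is not of symplectic type on any simple factor of $\mathbb F_\ell G/\mathrm{rad}$. So we can choose $x$ Hermitian. Squaring is bijective on $\mathcal P$ and on its open subgroups. Hence the square root of $f_1$ in $\mathcal P$ is self-conjugate and equals $\operatorname{Det}y$ for some unit $y$. Then $f=\operatorname{Det}(yxy^*)$. ∎

**Lemma 2.3.** *(a) Let $\mathcal O$ be the ring of integers of a finite unramified extension of $\mathbb Q_2$. Every element of $\operatorname{Det}(\mathcal OL)$ is the determinant of an invertible matrix $X$ over $\mathcal OL$ with $X^*=zX$.*

*(b) Let $f$ be a function on $\operatorname{Irr}(L)$, equivariant over $\mathbb Q_2$, with values $\equiv1\pmod2$. If $f\equiv1\pmod8$ on all characters induced from $Q_8\le L$, then $f\in\operatorname{Det}(\mathbb Z_2L)$.*

*Proof.* In the character ring of $L$,
$$1=\operatorname{Ind}_{Q_{12}}1+\operatorname{Ind}_{Q_{20}}1-\operatorname{Ind}_{Q_8}1.$$
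So any function $f$ satisfies $f(\chi)=f_{Q_{12}}(\chi)f_{Q_{20}}(\chi)/f_{Q_8}(\chi)$, with $\chi$ restricted in each factor. By (D1), we can work on these three subgroups.

For $k=3,5$, the ring $\mathcal OQ_{4k}$ is the product of $\mathcal O[\mathbb Z/4]$ and a quaternion algebra over $S=\mathcal O[z]\otimes\mathbb Z[\zeta_k+\zeta_k^{-1}]$. This algebra contains the étale quadratic extension $\mathcal O[z]\otimes\mathbb Z[\zeta_k]$, whose norm maps units onto $S^\times$. Hence
$$\operatorname{Det}(\mathcal OQ_{4k})=\mathcal O[\mathbb Z/4]^\times\times S^\times,\tag{1}$$
and this group is generated by determinants of units in group rings of cyclic subgroups.

(a) Call a unit $x$ *twisted* if $x^*=zx$. Inverses of twisted units are twisted. Using diagonal matrices, it suffices to show that twisted units generate all determinants.

Let $u$ be a unit of $\mathcal O[\langle g\rangle]$, and choose $l\in L$ of order 4 inverting $g$. Then $ul$ and $l$ are twisted. This settles $Q_{12}$ and $Q_{20}$.

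Write a unit of $\mathcal OQ_8$ as $u=a+bi+cj+dk$, with coefficients in the local ring $\mathcal O[z]$. Units with $a=0$ are twisted. After replacing $u$ by $ui$ if necessary, the residues of $b,c,d$ are not all equal; say $b\not\equiv c$. Then $v=ci-bj$ is a unit, and both $v$ and $uv$ have zero scalar part. So both are twisted.

(b) The function $f_{Q_8}$ is the determinant of a central unit. Indeed, the central idempotents have denominators 8 (linear characters) and 2 (degree two), and $1+8\mathbb Z_2$ consists of squares.

The values of $f_{Q_{4k}}$ on characters of degree two define a unit of $S$, since they agree modulo 2 at $z=\pm1$. Dividing by this element of (1) leaves a function $g$ that is trivial on those characters. Its values on linear characters are then given by $g_{\mathbb Z/4}$. This is a determinant, because $\mathbb Z/4$ lies in a conjugate of $Q_8$. So $f_{Q_{4k}}$ lies in (1). ∎

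Every irreducible character of $G$ has the form $\rho\otimes\sigma$, with $\rho\in\operatorname{Irr}(L)$ and $\sigma\in\operatorname{Irr}(C)$. The restriction $\sigma|_A$ is $d_\sigma$ times the sum of a $Q$-orbit of characters, for some integer $d_\sigma$.

**Lemma 2.4.** *For each character $\psi$ of $A$, let $\epsilon_\psi\in\operatorname{Det}(\mathbb Z_2[\zeta_n]L)$. Suppose that $\epsilon_\psi$ depends only on the $J$-orbit of $\psi$, and that $(\rho,\psi)\mapsto\epsilon_\psi(\rho)$ is Galois-equivariant. Then the function*
$$\rho\otimes\sigma\mapsto\epsilon_\psi(\rho)^{d_\sigma}\qquad(\psi\text{ a constituent of }\sigma|_A)$$
*lies in $\mathrm{HDet}_2$.*

*Proof.* Let $e\in\mathbb Z_2A$ be the idempotent belonging to the orbit of some $\psi$ under $J$ and Frobenius. It is central in $\mathbb Z_2G$ and fixed by $*$, so we may treat one factor $\mathbb Z_2Ge$ at a time. Put
$$R=\mathbb Z_2Ce,\qquad \mathcal O=(\mathbb Z_2Ae)^Q,\qquad \mathcal O_0=(\mathbb Z_2Ae)^J .$$
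By (D3) and Lemma 2.3(a), $\epsilon_\psi=\operatorname{Det}X$ for an invertible matrix $X$ over $\mathcal O_0L$ with $X^*=zX$. Since $Q$ is a 2-group, $R/\mathrm{rad}=M_k(\mathcal O/2)$, where $k$ is the size of the $Q$-orbit of $\psi$.

Choose a unit $c\in R$ with $c^*=zc$ as follows. If some $i_j$ inverts $\psi$, take $c=i_je$. Otherwise $\mathcal O/\mathcal O_0$ is étale quadratic; take $c=a+a^*z$, where $a\in\mathcal O$ and $a+a^*=e$.

Then $x^\dagger=cx^*c^{-1}$ is an involution of $R$. In the first case, it is adjoint modulo the radical to a non-alternating symmetric form, by the proof of Lemma 2.1. In the second case it is of unitary type. Either way, it fixes a rank-one idempotent of $M_k(\mathcal O/2)$. If $x$ is any lift of that idempotent, then $f=\lim(xx^\dagger)^{2^r}$ is an idempotent lift with $f^\dagger=f$. The rank of $\sigma(f)$ is $d_\sigma$.

Take $l\in L$ of order 4, and put
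$$Y=\big(fX+(e-f)lI\big)c,\qquad Y_0=lcI .$$
The entries of $X$ commute with $R$, and $cf^*=fc$. So $Y$ and $Y_0$ are invertible and Hermitian. Since $L$ is perfect, $\det\rho(l)=1$. Thus $Y\oplus Y_0^{-1}$ has the required determinant. Extend it by the identity on $\mathbb Z_2G(1-e)$.

It remains to check parity. If $\psi=1$, all entries in the factor $\mathbb Z_2Ge$ are supported on $Ni_j$, which does not contain $z$. If $\psi\ne1$, the $z$-coefficient of a Hermitian element $x=xe$ is $\sum_{a\in A}x_{za^{-1}}e_a$. The terms for $a$ and $a^{-1}$ are equal. Also $e_1$ is even, since the characters in $e$ come in inverse pairs. So the coefficient is even. ∎

## 3. Torsion, and the necessity of (S)

A free action of $H$ on a rational homology 3-sphere has a Reidemeister torsion $\tau$. It is a function on the nontrivial irreducible characters, defined up to factors $\operatorname{Det}(\pm h)$ with $h\in H$. Up to such factors, it is a diffeomorphism invariant and is self-conjugate [Mi2, Mi3]. We use the convention that a circle with holonomy $h$ has torsion $\det(\chi(h)-1)$.

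The *linear action* of $N$ on the unit quaternions $S^3$ has $L$ acting on the left and $A\subset S^1$ acting on the right. It is free when $\gcd(n,30)=1$. The quotient is Seifert fibred over $S^2(2,3,5)$.

A regular fibre has holonomy $z\alpha^{60}$, for a generator $\alpha$ of $A$. The exceptional fibres have holonomies conjugate to $x_k\alpha^{60/k}$; here we apply the outer automorphism of $L$, if necessary, to match the class of $x_5$. Label a character of $A$ by its value $\zeta$ at $\alpha$. Cutting the quotient into three solid tori and the product of a circle with a pair of pants shows that **the linear action has torsion $F$** on the characters with $\zeta\neq1$.

**Lemma 3.1.** *Let $G(n_1,n_2,n_3)$ or $G'(a,b)$ act on a rational homology sphere, with $N$ acting freely. Then the torsion of the $N$-action has a self-conjugate representative, and every such representative is $J$-invariant.*

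*Proof.* All characters of $L$ are real, so conjugation of characters is the total inversion in $J$. Total inversion and conjugation by the ambient group generate the action of $J$. As $L$ is perfect, it follows that for each $\gamma\in J$ we have $\tau^\gamma/\tau=\operatorname{Det}(\pm g)$ with $g\in A$. Evaluating at $(\rho,1)$ with $\dim\rho=3$ shows that the sign is $+$.

Since $|A|$ is odd, multiplying by a suitable element of $A$ makes $\tau$ self-conjugate. For a self-conjugate $\tau$, each $\operatorname{Det}g$ above is self-conjugate, so $g=1$. ∎

Let $H$ act freely on a homology sphere $\Sigma$, and freely and linearly on $S^3$. By obstruction theory there are equivariant maps $\Sigma\to S^3$. Their degrees fill one unit class modulo $|H|$, the ratio of the two fundamental classes in $H_3(H)$.

A map of degree $r$ is a $\mathbb Z[1/r]$-homology equivalence. Its torsion, or the inverse, gives $u\in\operatorname{Det}(\mathbb Z[1/r]H)$ with $u(1)=\pm r$. For irreducible $\chi\ne1$, the value $u(\chi)$ is the ratio of the two Reidemeister torsions. It is an algebraic unit, because at primes dividing $r$ the mapping cone has homology only in the trivial component.

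**Lemma 3.2.** *(a) If $H=Q_8$, then $r\equiv\pm1\pmod8$.*

*(b) Let $H=\mathbb Z/4\times\mathbb Z/\ell$, with $\ell$ an odd prime. Suppose that each of the two actions is normalized by a diffeomorphism inverting one factor and centralizing the other. If $r\equiv1\pmod4$, then $r$ is a square modulo $\ell$.*

*Proof.* (a) The nontrivial linear characters give $u(\chi)=\pm1$. The character $\rho$ of degree two gives $u(\rho)=1$, since quaternion norms are positive. Represent $u$ over $\mathbb Z_2$ by a unit $\sum_{g\in\{1,i,j,k\}}(a_g+b_gz)g$. Then
$$r^2+3=\sum_{\chi\text{ linear}}u(\chi)^2=4\sum(a_g+b_g)^2\equiv4\sum(a_g-b_g)^2=4\pmod{16}.$$

(b) Here $u$ is an element of $\mathbb ZH$, and we may take its augmentation to be $r$. Let $\gamma$ invert either factor. By the hypothesis and duality, $u^\gamma\mp g_\gamma u$ vanishes at all nontrivial characters, for some $g_\gamma\in H$. Its augmentation, which is $0$ or $2r$, is therefore divisible by $4\ell$. Hence $u^\gamma=g_\gamma u$.

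Project to the largest quotient of $H$ on which $\gamma$ acts trivially. This shows that $g_\gamma$ is a square in the inverted factor. Multiplying $u$ by a group element, we may therefore assume it is invariant under both inversions.

Send a generator of $\mathbb Z/\ell$ to $\zeta_\ell$ and a generator of $\mathbb Z/4$ to $\pm1$. This sends $u$ to units $u_\pm$ of $\mathbb Z[\zeta_\ell+\zeta_\ell^{-1}]$. Invariance gives $u_+\equiv u_-\pmod4$, so their norms to $\mathbb Q$ are equal. Likewise, the value of $u$ at the character of order 2 is $\equiv r\pmod4$, so it equals 1. Thus $u_+\equiv r$ and $u_-\equiv1$ modulo $1-\zeta_\ell$. Taking norms gives $r^{(\ell-1)/2}\equiv1\pmod\ell$. ∎

**Proof of necessity in Theorem A.** By Zimmermann's theorem, we need only consider an action of $G(n_1,n_2,n_3)$ or $G'(a,b)$ on a homology sphere $\Sigma$. The group contains some $c=i_j$ that neither centralizes nor inverts $A$.

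*Step 1: $\gcd(n,30)=1$ and $N$ acts freely.* By Smith theory, an element of prime order fixes a circle or nothing. Consider a finite group preserving a circle. The elements preserving its orientation form an abelian subgroup, and the other elements are involutions inverting that subgroup. So a nonabelian group with a unique involution preserves no circle. Since $L$ and the other central factor are such groups and commute, both $L$ and $A$ act freely.

Suppose $\ell\in\{3,5\}$ divides $n$. Since $(\mathbb Z/\ell)^2$ cannot act freely, some $g=xy$ fixes a circle, where $x\in L$ and $y\in A$ have order $\ell$. This circle is $A$-invariant. If $c$ centralizes $y$, it preserves the circle, and having order 4 it centralizes $A$. If $c$ inverts $y$, choose $l\in L$ inverting $x$. Then $lc$ inverts $g$, so it inverts $A$. Both conclusions contradict the choice of $c$.

Thus $\gcd(n,30)=1$. Every element of prime order in $N$ now lies in $L$ or $A$, so $N$ acts freely.

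*Step 2: the degree is a square.* Let $r$ be the degree of an $N$-map from $\Sigma$ to the linear $S^3$. By Lemma 3.2(a), we can orient $\Sigma$ so that $r\equiv1\pmod8$. Let $l\in L$ have order 4. For a prime $\ell\mid n$, Lemma 3.2(b) applies to $\langle l\rangle\times\mathbb Z/\ell\le N$. So $r$ is a square modulo $\ell$.

For $\ell=3,5$, use $\langle c\rangle\times\mathbb Z/\ell$ with $\mathbb Z/\ell\le L$, where $c$ acts on $S^3$ from the right. Its degree $r'$ satisfies $r'\equiv r\pmod\ell$. We claim that also $r'\equiv r\pmod4$. The only possible nontrivial isotropy groups of $\langle l,c\rangle$ in $\Sigma$ are $\langle lc\rangle$ and $\langle zlc\rangle$, and both fix circles in $S^3$. So an $\langle l,c\rangle$-map $\Sigma\to S^3$ can be defined on the fixed circles and extended over the free cells. Its degree is congruent to both $r$ and $r'$ modulo 4. Lemma 3.2(b) now shows that $r$ is a square modulo 3 and 5.

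*Step 3: conclusion.* Thus $r$ is a square modulo $120n$. Automorphisms of $N$ realize all unit squares on $H_3(N)=\mathbb Z/120n$: the power maps of $A$ act by squares, and the outer automorphism of $L$ acts on $\mathbb Z/120$ by 49.

After twisting the $N$-action on $\Sigma$ by an automorphism, there is an equivariant map of degree one to $S^3$. It is a homology equivalence, so the twisted torsion is $wF$ with $w\in\operatorname{Det}(\mathbb ZN)\subset\mathcal U(N)$. Automorphisms of $N$ commute with $J$, so Lemma 3.1 gives (S). ∎

## 4. An action on a rational homology sphere

Put $\Gamma=L\circ Q$ and $G_j=A_j\rtimes\Gamma\le G$. Each $G_j$ acts linearly on $S^3$ by $x\mapsto lxc^{-1}$, where $A_j\subset S^1$ is placed in the circle $\exp(\mathbb Ri_j)$. These actions agree on $\Gamma$. On $L$ and on $A_j$, they agree with the linear action of $N$ up to conjugacy in $SO(4)$.

A *free link* in an $H$-manifold is a framed oriented link $K_1,\dots,K_m$ whose translates $hK_i$ are pairwise disjoint. *Free $H$-surgery* means surgery on all these translates.

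**Proposition 4.1.** *There is an action of $G$ on a rational homology sphere $M$ with the following property. For each $H\in\{G_1,G_2,G_3,\Gamma,N\}$, the $H$-manifold $M$ is obtained from the linear $S^3$ by free $H$-surgery.*

*Proof. Step 1: a neighbourhood of the singular set.* The map $x\mapsto lxc^{-1}$ has a fixed point exactly when $l$ and $c$ are conjugate in $S^3$. So the nontrivial elements of $G_j$ with fixed points are its half-turns.

Let $S_j$ be the union of the axes of the half-turns in $Li_j$. It is a $G_j$-invariant link. Any two of the $S_j$ meet in the finite set $S_0$ of points whose stabilizer in $\Gamma$ is a Klein four-group. Let $D$ be a $\Gamma$-invariant union of small balls about $S_0$. Let $T_j$ be a thin $G_j$-invariant tube about $S_j$ in the complement of the interior of $A_jD$.

Attach the tubes $G\times_{G_j}T_j$, for $j=1,2,3$, to the balls
$$G\times_\Gamma D=G\times_{G_j}A_jD .$$
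This gives an oriented $G$-manifold $\mathcal N$ with free action on its boundary.

A half-turn $t\in Li_j$ inverts $A/A_j$, so it fixes only one coset in $G/G_j$. Its fixed set in $\mathcal N$ is therefore its original axis, inside the distinguished copy of $A_jD\cup T_j$. The distinguished copies thus identify neighbourhoods of the $\Gamma$-singular sets of $S^3$ and $\mathcal N$.

This identification extends equivariantly to the $G_j$-singular sets. Indeed, every four-group in $G_j$ is $A_j$-conjugate into $\Gamma$, so in both spaces the axes of $G_j$ meet only in $A_jS_0$. In both spaces, a neighbourhood therefore consists of $A_jD$, $T_j$, and the pairwise disjoint $A_j$-translates of tubes about $S_k\setminus D$ for $k\ne j$.

*Step 2: closing up.* Recall that $\Omega_d(BH)=H_d(H)$ for $d=2,3$, and that restricting a free action corresponds to transfer. By Step 1, $\partial\mathcal N$ bounds a free $G_j$-manifold: in $\mathcal N$, replace the neighbourhood of the $G_j$-singular set by its complement in $-S^3$.

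So the class of $\partial\mathcal N$ in $H_2(G)$ is killed by each index $n/n_j$. These indices have no common factor, so the class is zero. Attaching a free $G$-manifold to $\mathcal N$ gives a closed $G$-manifold $M$.

*Step 3: adjusting the bordism class.* For $H$ as in the statement, remove the identified singular neighbourhoods from $M$ and $-S^3$ and glue the complements. The result is a closed free $H$-manifold, with a class $d_H\in H_3(H)$. These classes are compatible with transfer.

At a prime not dividing $n$, the transfers $H_3(G)\to H_3(G_j)\to H_3(\Gamma)$ are isomorphisms. At a prime dividing $n_j$, the transfer $H_3(G)\to H_3(G_j)$ is an isomorphism, and $H_3(G_k)$ vanishes for $k\ne j$. So one class in $H_3(G)$ transfers to all three $d_{G_j}$.

Add to $M$ a closed free $G$-manifold representing the negative of this class. Now $d_{G_j}=0$ and $d_\Gamma=0$. Also $d_N=0$, since each Sylow subgroup of $N$ lies in $L$ or in some $A_j$.

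*Step 4: killing rational homology* (compare [CL]). Make $M$ connected by equivariant connected sums at free orbits. Choose a free link whose translates generate $H_1(M)$, and let $X$ be their exterior. The map $H_1(\partial X;\mathbb Q)\to H_1(X;\mathbb Q)$ is onto, with Lagrangian kernel.

Let $\mu$ and $\lambda$ denote meridians and longitudes. The span of the slopes $\lambda+t\mu$ is transverse to the kernel for $t=\sqrt{-1}$, and hence for all but finitely many integers $t$. Surgery along such slopes makes $M$ a rational homology sphere. None of these operations changes any $d_H$.

*Step 5: surgery descriptions.* Since $d_H=0$, the quotients of the two complements in Step 3 are cobordant over $BH$, relative to the boundary. Take a connected cobordism without 0- or 4-handles. The fundamental group of each end maps onto $H$, so each 1-handle closes up to a loop that is trivial in $H$. Surgery on this loop trades the handle for a 2-handle. Treat the 3-handles in the same way from the other end. The $H$-cover of the resulting cobordism is the trace of a free surgery. ∎

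The property in Proposition 4.1 is preserved by further free $G$-surgeries.

## 5. The sufficiency of (S)

Let $M$ be as in Proposition 4.1. Put $\Lambda=\mathbb ZG$ and $\Lambda_\ell=\mathbb Z_\ell G$. A free link $K$ in $M$ has a Hermitian linking matrix $B$ over $\mathbb QG$:
$$B_{ij}=\sum_g\operatorname{lk}(K_i,gK_j)\,g .$$
Let $B_H$ be the corresponding matrix over $\mathbb ZH$ for a surgery description of $M$ in the linear $S^3$. It presents the $\mathbb ZH$-module $H_1(M)$.

**Lemma 5.1.** *Suppose $K$ generates $H_1(M)$ over $\Lambda$, and put $P=\Lambda^m+\Lambda^mB$.*

*(a) $H_1(M)=P/\Lambda^m$, and free surgery on $K$ gives a manifold with first homology $P/\Lambda^mB$.*

*(b) For every admissible $E$ over $\Lambda$, the link $K$ is homotopic to a free link with matrix $B+E$.*

*(c) If $|H_1(M)|$ is odd, then $B$ is admissible over $\Lambda_2$. The matrices $B_H$ are admissible.*

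*Proof.* (a) Let $X$ be the exterior of $GK$. The group $H_1(M,GK)$ embeds in $H_0(GK)$, so $H_1(X)\cong H^2(M,GK)$ is torsion-free. It is generated by meridians and longitudes. The meridians form a rational basis, in which the longitudes are the rows of $B$ and their translates. So $H_1(X)=P$, and both claims follow.

(b) An equivariant crossing change between $K_i$ and $gK_j$ adds $\pm(ge_{ij}+g^{-1}e_{ji})$ to $B$, where the $e_{ij}$ are matrix units. A change of framing adds $\pm e_{ii}$. Every half-turn $t$ has an axis in $M$. Pushing $K_i$ across a generic point of this axis makes it cross $tK_i$ exactly once, which adds $\pm te_{ii}$. These matrices generate the additive group of admissible matrices.

(c) A knot $K_i$ bounds a possibly nonorientable surface $S$, which we make transverse to $zS$. Since $z$ acts freely, $(S\cap zS)/z$ is a compact 1-manifold. It has $|S\cap zK_i|$ boundary points, so $\operatorname{lk}(K_i,zK_i)$ is even. The same argument applies in $S^3$. ∎

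**Lemma 5.2.** *For each prime $\ell$ there is an admissible $E_\ell$ over $\Lambda_\ell$ with $\Lambda_\ell^m(B+E_\ell)=P\otimes\mathbb Z_\ell$.*

*Proof.* Each $B_{G_j}$ gives a free resolution of $H_1(M)$ of length one. Each Sylow subgroup of $G$ is conjugate into some $G_j$. So $H_1(M)$, and hence the lattice $P$, is cohomologically trivial. Thus $P$ is projective. A projective $\Lambda_\ell$-module is determined by its character, so $P\otimes\mathbb Z_\ell$ is free of rank $m$.

Express the rows of $I$ and of $B$ in a basis of this module, obtaining matrices $\alpha$ and $\beta$ over $\Lambda_\ell$. Then $B=\beta\alpha^{-1}$, $\alpha^*\beta=\beta^*\alpha$, and $x\alpha+y\beta=I$ for some $x,y$. We need an admissible $E$ with $\beta+E\alpha$ invertible. This can be checked modulo the radical.

We first claim that every Hermitian matrix modulo the radical lifts to an admissible one. This is clear for odd $\ell$, so let $\ell=2$. The matrices $Y+Y^*$ give everything on the simple factors where $*$ is unitary, and on the pairs of factors exchanged by $*$. On each remaining factor they give all alternating forms. By Lemma 2.1, some half-turn $t$ gives a non-alternating form there. The matrices $XtX^*$ then give all symmetric forms modulo alternating ones. This proves the claim.

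Now consider a $*$-stable simple factor $\operatorname{End}(V)$, where $*$ is adjoint to a symmetric or Hermitian form $b$. The formula $h(\alpha v,\alpha v')=b(\beta v,\alpha v')$ defines a form of the same kind on $\alpha V$. Choose $E=E^*$ so that $h+b(E\,\cdot,\cdot)$ is nondegenerate on $\alpha V$. If $(\beta+E\alpha)v=0$, then $\alpha v=0$, so $\beta v=0$, so $v=0$.

For an exchanged pair $V_1,V_2$, the same argument works provided $\dim\alpha V_1=\dim\alpha V_2$. This holds because $\beta$ embeds $\ker\alpha|_{V_1}$ in the annihilator of $\alpha V_2$, and conversely. ∎

Choose an admissible $E$ over $\Lambda$ congruent to $E_\ell$ modulo $\ell$ for all $\ell$ dividing $|G|$. By Lemma 5.1, surgery on a link with matrix $B+E$ gives a new $M$ with **$|H_1(M)|$ finite and prime to $|G|$**. We assume this from now on. Each $B_H$ is then invertible at every prime dividing $|G|$.

For $\ell\nmid|G|$, let $X$ be any square presentation matrix of $H_1(M)\otimes\mathbb Z_\ell$ over $\Lambda_\ell$. Put $o_\ell(\chi)=v_\ell(\det\chi(X))$, where $v_\ell$ is the valuation. By (D2), this does not depend on $X$.

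**Proposition 5.3.** *Suppose there is a self-conjugate, Galois-equivariant function $\delta:\operatorname{Irr}(G)\to\overline{\mathbb Q}^\times$ such that*

*(i) $\delta\in\mathrm{HDet}_\ell$ for all $\ell$ dividing $|G|$;*

*(ii) $v_\ell\circ\delta=o_\ell$ for all other $\ell$.*

*Then a free $G$-surgery turns $M$ into a homology sphere.*

*Proof.* Let $K$ be a free link generating $H_1(M)$, with matrix $B$. We seek a matrix $Z$ over $\Lambda$ such that $Z^{-1}-B$ is integral and admissible. By Lemma 5.1, surgery on a link with matrix $Z^{-1}$ then kills $H_1$.

*Local solutions.* For $\ell\nmid|G|$, the matrix $(B+E_\ell)^{-1}$ from Lemma 5.2 is integral and presents $H_1(M)\otimes\mathbb Z_\ell$. By (ii) and Lemma 2.2(b), adjoining one Hermitian unit makes its determinant equal to $\delta$. For $\ell$ dividing $|G|$, use the matrix given by (i); its inverse and $B$ are both admissible.

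Pad these matrices with identity blocks, and pad $K$ with small unknots, to a common size $m\geq3$. For every $\ell$ we now have a Hermitian $Z_\ell$ over $\Lambda_\ell$ with
$$\operatorname{Det}Z_\ell=\delta,\qquad Z_\ell^{-1}-B\ \text{ admissible over }\Lambda_\ell.\tag{2}$$

*A rational solution.* Let $D$ be a simple factor of $\mathbb QG$, and let $k$ be the totally real field fixed by $*$ in its centre. By Lemma 2.1, $*$ is orthogonal or unitary on $D$, and $D$ splits at all infinite places.

Let $\mathbf Y$ be the $k$-variety of Hermitian matrices in $M_m(D)$ with reduced norm $\delta$. It is a homogeneous space of the simply connected $k$-group $\mathbf S=SL_m(D)$, acting by $Y\mapsto XYX^*$. Its stabilizers are special orthogonal or special unitary groups. It has points over every completion: the $Z_\ell$ at finite places, and diagonal forms at real places.

Homogeneous spaces of simply connected semisimple groups with connected semisimple stabilizer satisfy the Hasse principle [Bo, §7]. So $\mathbf Y$ has a rational point. Doing this for every $D$ gives a Hermitian matrix $Y_1$ over $\mathbb QG$ with determinant $\delta$. For almost all $\ell$ we may take $Z_\ell=Y_1$ in (2).

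Return to one factor, and let $\mathbf H$ be the stabilizer of $Y_1$. The set $H^1(-,\mathbf S)$ is trivial over $k$ and its completions, because reduced norms are surjective there. So over each of these fields, the orbits of $\mathbf S$ on $\mathbf Y$ correspond to $H^1(-,\mathbf H)$.

In the unitary case, this set is trivial at all finite places by Kneser's theorem [PR, Ch. 6]. In the orthogonal case, there is an exact sequence [Ko, §2]
$$H^1(k,\mathbf H)\to\bigoplus_vH^1(k_v,\mathbf H)\to\mathbb Z/2,$$
where the second map is the sum of the relative Hasse invariants. Both values occur at a real place, since the form has dimension at least 3. So the classes at the finite places may be prescribed freely.

We obtain a Hermitian $Y_2$ over $\mathbb QG$ with $Y_2=X_\ell Z_\ell X_\ell^*$ for all $\ell$, where $X_\ell$ is a matrix over $\mathbb Q_\ell G$ with $\operatorname{Det}X_\ell=1$. For almost all $\ell$ we may replace $Z_\ell$ by $Y_2$ and take $X_\ell=I$.

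*An integral solution.* The groups $\mathbf S$ are simply connected and noncompact at infinity, so they satisfy strong approximation [PR, Ch. 7]. Hence there is $X$ over $\mathbb QG$ such that $X^{-1}X_\ell\in GL_m(\Lambda_\ell)$ for all $\ell$, and $X^{-1}X_\ell$ is as close to $I$ as we like for $\ell$ dividing $|G|\,|H_1(M)|$.

The matrix $Z=X^{-1}Y_2(X^{-1})^*$ is integral. At primes dividing $|G|\,|H_1(M)|$, the matrix $Z^{-1}-B$ is admissible by (2) and continuity. At the other primes, both $Z^{-1}$ and $B$ are integral and Hermitian. ∎

**Proof of sufficiency in Theorem A.** Since $G'(a,b)\le G(a,b,1)$, it suffices to treat $G$. Let $w$ be as in (S). We construct the function $\delta$ of Proposition 5.3.

Consider the trace of the $N$-surgery from $S^3$ to $M$. At nontrivial characters its second homology has two bases, given by cores and cocores, and they differ by $B_N$. By multiplicativity, the torsion of $M$ is $F\cdot(\operatorname{Det}B_N)^{\varepsilon}$ for a fixed sign $\varepsilon=\pm1$. This is self-conjugate, so it is $J$-invariant by Lemma 3.1. Dividing by $wF$ shows that
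$$\delta_0=w^{-\varepsilon}\operatorname{Det}B_N$$
is $J$-invariant. It has the same valuations as $\operatorname{Det}B_N$, and it lies in $\operatorname{Det}(\mathbb Z_\ell N)$ for all $\ell$ dividing $|G|$.

For a character $\psi$ of $A$, let $s(\psi)$ be the number of factors $A_j$ on which $\psi$ is nontrivial. The group $G/N$, of order 4, acts freely on the characters with $s(\psi)\ge2$. Let $\Psi$ be a set of orbit representatives. Then
$$1=\sum_{j=1}^3\operatorname{Ind}_{G_j}^G1-2\operatorname{Ind}_\Gamma^G1+\sum_{\psi\in\Psi}(s(\psi)-1)\operatorname{Ind}_N^G\psi.\tag{3}$$
To check this, split $\operatorname{Ind}_\Gamma^G1=\mathbb C[A]$ according to orbits of characters. The summand for the orbit of $\psi$ occurs in $3-s(\psi)$ of the $\operatorname{Ind}_{G_j}^G1$, and it equals $\operatorname{Ind}_N^G\psi$ when $s(\psi)\geq2$.

Regard the $B_H$ as matrices over $\Lambda$, and define
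$$\delta'(\chi)=\prod_{\psi\in\Psi}\delta_0(\chi|_N\cdot\psi)^{s(\psi)-1},\qquad \delta=\delta'\cdot(\operatorname{Det}B_\Gamma)^{-2}\prod_{j=1}^3\operatorname{Det}B_{G_j}.$$
Since $\delta_0$ is $J$-invariant, $\delta'$ does not depend on the choice of $\Psi$. It follows that $\delta'$ is Galois-equivariant and self-conjugate.

For $\ell\nmid|G|$, (D1) gives $v_\ell(\det\theta(B_H))=o_\ell(\operatorname{Ind}_H^G\theta)$ for every character $\theta$ of $H$. Multiplying (3) by $\chi$ and applying $o_\ell$ proves (ii).

For (i), the matrices $B_H$ are admissible, so only $\delta'$ needs checking. For odd $\ell$, the function $\delta'$ is modular because $\delta_0$ is. Moreover,
$$\delta'(\chi)^4=\delta_0(\chi|_N\cdot\Pi),\qquad\text{where }\ \Pi=\sum_{s(\psi)\ge2}(s(\psi)-1)\psi .$$
Restricting (3) to $N$ shows that $\Pi$ is an integer combination of permutation characters. So $\delta'^4\in\operatorname{Det}(\mathbb Z_\ell G)$ by (D1), and Lemma 2.2(b) applies.

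For $\ell=2$, apply Lemma 2.4 with
$$\epsilon_\psi(\rho)=\prod_{\psi_0\in Q\psi}\ \prod_{\psi_1\in\Psi}\delta_0(\rho\otimes\psi_0\psi_1)^{s(\psi_1)-1}.$$
Proposition 5.3 now gives an action of $G$ on a homology sphere. ∎

## 6. Proof of Theorem B

Put $\varphi=(1+\sqrt5)/2$ and $\omega=\varphi^{-1}$, and write $x'$ for the image of $x$ under $\sqrt5\mapsto-\sqrt5$. The irreducible characters of $L$, named by their degrees, are $1,3,3',4,5$ and the faithful ones $2,2',\tilde4,6$. We label them so that $x_5$ has eigenvalues $e^{\pm\pi i/5}$ in $2$, and $3=\operatorname{Sym}^22$.

Write $[m]=\zeta^m-\zeta^{-m}$ and $\{m\}=\zeta^m+\zeta^{-m}=[2m]/[m]$. Inserting the eigenvalues of the $x_k$ gives:

| $\rho$ | $F(\rho,\zeta)$ |
|---|---|
| $1$ | $[6]\,[10]\,[15]/[30]$ |
| $3$ | $(\{12\}-\omega)\,[6]/[15]$ |
| $4$ | $[10]/[6]$ |
| $5$ | $[15]/[10]$ |
| $2$ | $(\{24\}-\omega)\big/\big((\{12\}-\omega')\{10\}\big)$ |
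| $\tilde4$ | $\{10\}/\{6\}$ |
| $6$ | $\{6\}$ |

The values at $3'$ and $2'$ are the conjugates. We list functions on $\operatorname{Irr}(L)$ in the order of this table.

For distinct primes $p,q>5$, write $F_p=F(\cdot,\zeta_p)$, $F_q=F(\cdot,\zeta_q)$, $\lambda_p=\zeta_p+\zeta_p^{-1}$ and $\lambda_q=\zeta_q+\zeta_q^{-1}$.

### Part (a)

Let $q$ be a prime dividing another $n_j$, and let $w$ be as in (S). For $\rho=1,4,5,6$, put
$$U(\rho)=\frac{(wF)(\rho,\zeta_p\zeta_q)\,w(\rho,1)}{w(\rho,\zeta_p)\,w(\rho,\zeta_q)} .$$
This is a unit of $\mathbb Z[\lambda_p,\lambda_q]$. It is congruent to $F_p(\rho)$ modulo $1-\zeta_q$, and to $F_q(\rho)$ modulo $1-\zeta_p$.

Let $N_p(\rho)$ be the norm of $F_p(\rho)$ from $\mathbb Q(\lambda_p)$ to $\mathbb Q$. The norm of $U(\rho)$ is $\pm1$. Reducing it modulo $q$ and modulo $p$ gives
$$\left(\frac{N_p(\rho)}q\right)=\left(\frac{N_q(\rho)}p\right).$$
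Put $p^*=(-1)^{(p-1)/2}p$. By Gauss's lemma, the values of $N_p(\rho)$ for $\rho=1,4,5,6$ are
$$\left(\tfrac{30}p\right)p^*,\quad\left(\tfrac{15}p\right),\quad\left(\tfrac6p\right),\quad\left(\tfrac2p\right),$$
and similarly for $q$.

Since $p\equiv3\pmod4$, the last three characters give $\left(\frac mp\right)^{(q-1)/2}=\left(\frac mq\right)$ for all $m\mid30$. The first then gives $\left(\frac{p^*}q\right)=\left(\frac{q^*}p\right)$. By quadratic reciprocity, $q\equiv1\pmod4$. Hence 2, 3 and 5 are squares modulo $q$, so $q\equiv1$ or $49\pmod{120}$. ∎

### A sufficient condition for (S)

Let $\mathcal E$ be the group of functions $U:\operatorname{Irr}(L)\to\mathbb Z[\varphi,\lambda_p,\lambda_q]^\times$ that are determinants over $\mathbb Z_\ell\otimes\mathbb Z[\zeta_{pq}][L]$ for every $\ell$. Reduction modulo $1-\zeta_p$ and $1-\zeta_q$ gives a homomorphism
$$\Phi:\mathcal E\to\prod_\rho(\mathbb Z[\varphi,\zeta_q]/p)^\times\times\prod_\rho(\mathbb Z[\varphi,\zeta_p]/q)^\times .$$
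Let $H_q$ be the largest subgroup of odd order in $\mathbb F_q^\times$, and let $h_q$ be its order. Put $f_q=\prod_{t\in H_q}F(\cdot,\zeta_q^t)$. Define $H_p$, $h_p$ and $f_p$ likewise.

**Lemma 6.1.** *If $(f_q^{h_p},f_p^{h_q})$ has odd order in $\operatorname{coker}\Phi$, then $(p,q,1)$ satisfies (S).*

*Proof.* For $x\in L$, the element $\zeta^mx-\zeta^{-m}$ divides $\zeta^{120m}-1$ in $\mathbb Z[\zeta][L]$. Together with the table and (D2), this shows that $\mathcal E$ contains
$$F(\cdot,\zeta_p\zeta_q)F(\cdot,\zeta_p\zeta_q^{-1}),\qquad F(\cdot,\zeta_q^t)/F_q,\qquad F(\cdot,\zeta_p^t)/F_p .$$
The first function maps to $(F_q,F_p)^2$. Modulo $1-\zeta_q$, the second is $(t^2,1,\dots,1)$, which has odd order for $t\in H_q$. The third behaves in the same way.

So in the cokernel, $(F_q,F_p)^{h_ph_q}$ and $(f_q^{h_p},f_p^{h_q})$ differ by an element of odd order. Thus $(F_q,F_p)$ has odd order and trivial square there. Hence $(F_q,F_p)=\Phi(U)$ for some $U\in\mathcal E$.

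Define $w(\rho,\zeta_p\zeta_q)=U(\rho)/F(\rho,\zeta_p\zeta_q)$, and extend equivariantly to all primitive $pq$-th roots of unity. Put $w=1$ at the other roots. For $\ell\ne p,q$, the ring $\mathbb Z_\ell N$ splits according to the order of $\zeta$, so $w$ is a determinant at $\ell$.

The ring $\mathbb Z_pN$ is a product of matrix rings over rings $\mathcal O[\mathbb Z/p]$ with $\mathcal O$ unramified. So at $p$, the only condition on the unit-valued function $w$ is $w(\rho,\zeta_p\zeta)\equiv w(\rho,\zeta)$ modulo $1-\zeta_p$. This holds by the choice of $U$, and the same applies at $q$. Thus $w\in\mathcal U(N)$. Finally, $wF$ is $J$-invariant because $U$ has values in $\mathbb Z[\varphi,\lambda_p,\lambda_q]$. ∎

### Part (b)

**The prime $q$.** Let $k=\mathbb Q(\zeta_8)$ and $\Omega=k(\sqrt[8]2,\sqrt[8]3,\sqrt[8]{-5})$. Complex conjugation inverts $\operatorname{Gal}(\Omega/k)$. So the largest subfield of $\Omega$ that is abelian over $\mathbb Q$ has exponent 2 over $k$. By Kummer theory it lies in $k(\sqrt[4]2,\sqrt3,\sqrt5)$, so it equals $k(\sqrt3,\sqrt5)$.

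Hence $\Omega\cap\mathbb Q(\zeta_{80})=k(\sqrt5)$, on which $9\in(\mathbb Z/80)^\times$ acts trivially. By Chebotarev's theorem, infinitely many primes $q\equiv9\pmod{80}$ split completely in $\Omega$. For them, $H_q$ is the group of eighth powers, and it contains $2$, $3$ and $-5$.

Now fix any $q$ as in the statement, and put $h=h_q=(q-1)/8$. Let $K$ be the real quartic subfield of $\mathbb Q(\zeta_q)$. The primes 2, 3 and 5 split completely in $K$. Choose $s\in\mathbb F_q^\times$ of order 8, and let $\sigma$ send $\zeta_q$ to $\zeta_q^s$ and fix $\sqrt5$. Write $\mathfrak q=(1-\zeta_q)$.

**Cyclotomic units.** With $\zeta=\zeta_q$, put
$$y=\prod_{t\in H_q}[t],\qquad\eta=\prod_{t\in H_q}(\{t\}-\omega).$$
Then $y^2\in K$, and $\eta$ is a unit of $K(\sqrt5)$. Replacing $\zeta$ by $\zeta^2$ or $\zeta^3$ fixes $y$, and replacing it by $\zeta^5$ negates $y$. The table gives
$$f_q=(-y^2,\ -\eta,\ -1,\ 1,\ \eta/\eta',\ 1,\ 1).$$

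We need four relations:
$$y^4\equiv-1\ (\mathrm{mod}\ 5),\qquad\eta\equiv y^2\ (\mathrm{mod}\ \sqrt5),\qquad\eta\eta'=-1,\qquad\prod_{i=0}^3\eta^{\sigma^i}=-1.\tag{4}$$
The first follows from $y^5\equiv-y\pmod 5$. The second follows from $\omega\equiv2$ and $\{2t\}-2=[t]^2$. The third follows from $(\{2t\}-\omega)(\{2t\}-\omega')=[5t]/[t]$. The fourth is the case $r=q$ of the identity
$$\prod_{t=1}^{(r-1)/2}(\omega-\zeta_r^t-\zeta_r^{-t})=\frac{\sin(r\pi/5)}{\sin(\pi/5)}\qquad(r\text{ odd}).\tag{5}$$

Put
$$\gamma=y^\sigma/y\in K,\qquad u=\pm\,(y\,y^{\sigma^2})^2/\sqrt q\in\mathbb Q(\sqrt q).$$
Both are units, and $\gamma\equiv s^h$ has order 8 modulo $\mathfrak q$. The norm of $y^2$ from $K$ to $\mathbb Q$ is $q$, so $uu^\sigma=-1$. It follows that $u^2\equiv-1\pmod{\mathfrak q}$.

By (4), $u^2\equiv1/q\equiv-1\pmod5$. So $u\equiv u^\sigma\pmod5$, and therefore $u\equiv\pm2\pmod5$. Since $\varphi\equiv3\pmod{\sqrt5}$, we can choose the sign of $u$ so that $\varphi^hu\equiv1\pmod{\sqrt5}$.

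Define
$$v=u\gamma^{-2}\in K,\qquad\xi=\varphi^h\,v\,\eta^\sigma/\eta .$$
By (4) and the congruences above,
$$\xi\equiv1\ (\mathrm{mod}\ \sqrt5),\qquad\xi\xi'=-v^2,\qquad\xi\equiv\pm\varphi^h\ (\mathrm{mod}\ \mathfrak q).\tag{6}$$

**Lemma 6.2.** *An odd power of the function*
$$U=(-1,\ \xi,\ -1,\ 1,\ \xi/\xi',\ 1,\ 1)$$
*lies in $\mathcal E$. The same holds after multiplying any of the seven entries by $\gamma^4$.*

*Proof.* By (D2), only $\ell=2,3,5$ need checking. These primes split completely in $K$, so we may work over $\mathbb Z_\ell$. For the same reason, $v^2\equiv1\pmod8$ and $\gamma^4\equiv1\pmod{120}$. So factors $\gamma^4$ affect none of the congruences below.

On 3-regular elements, the relations among the characters of $L$ are generated by $5=1+4$ and $\tilde4=2+2'$. On 5-regular elements, they are generated by $3=3'$, $2=2'$, $4=1+3$ and $6=2+\tilde4$. By inspection and (6), $U$ is modular at 3 and at 5. So Lemma 2.2(a) applies.

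The characters induced from irreducible characters of $Q_8$ are
$$1+4+5+5,\qquad3+3'+4+5,\qquad2+2'+\tilde4+\tilde4+6+6+6 .$$
On these, $U$ takes the values $1$, $v^2$ and $1$. The residue field of $\mathbb Z_2[\varphi]$ is $\mathbb F_4$, so Lemma 2.3(b) applies to $U^3$. ∎

**Lemma 6.3.** *There are infinitely many primes $p$, with $p\equiv3\pmod{80}$ and $p\equiv1\pmod q$, such that $\theta=-\eta/\xi$ has odd order modulo every prime of $K(\sqrt5)$ above $p$.*

*Proof.* Put $\beta=\theta v=-\varphi^{-h}\eta^2/\eta^\sigma$, and write $x_i=x^{\sigma^i}$. Using (4) and $v_0v_1v_2v_3=1$, we get
$$\beta\beta'=1,\qquad\beta_0\beta_1\beta_2\beta_3=\theta_0\theta_1\theta_2\theta_3=-\varphi^{-4h}.$$
This product is not a square in the real field $K(\sqrt5)$. Every nonzero ideal of $\mathbb F_2[\mathbb Z/4]$ contains the norm element, so $\beta_0,\dots,\beta_3$ are independent modulo squares in $K(\sqrt5)$.

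Suppose a nonempty product of $\beta_0,\beta_1,\beta_2$ were a square in $k_1=\mathbb Q(\zeta_{80q})$. Its square root would lie in an abelian extension of $\mathbb Q$, so its square class in $K(\sqrt5)$ would be $\sigma$-invariant. This contradicts independence. Hence the fourth roots of $\beta_iv_i^2$, for $i=0,1,2$, generate an extension of $k_1$ with Galois group $(\mathbb Z/4)^3$.

Choose $b_i$ and $r_i$ with $b_i^4=\beta_i$ and $r_i^2=v_i$. Let $g\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ cube $\zeta_{80}$ and fix $\zeta_q$. It acts on $K(\sqrt5)$ as $x\mapsto x'$, so each $b_i\,g(b_ir_i)/r_i$ is a fourth root of unity. By the previous paragraph, we can modify $g$, without changing it on $k_1$, so that these roots of unity equal 1 for $i=0,1,2$.

By Chebotarev's theorem, infinitely many $p$ have a prime $\mathfrak P$ above them whose Frobenius agrees with $g$ on $k_1$ and on the $b_i$ and $r_i$. Such $p$ satisfy the stated congruences, and
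$$\beta_i^{(p+1)/4}v_i^{(p-1)/2}\equiv1\pmod{\mathfrak P}\qquad(i=0,1,2).$$
Both exponents are odd, so $\theta_i^{(p+1)/4}$ is an even power of $v_i\in\mathbb F_p^\times$. Squares in $\mathbb F_p^\times$ have odd order, so $\theta_0,\theta_1,\theta_2$ have odd order modulo $\mathfrak P$.

Since $\varphi^{p+1}\equiv-1$, the element $-\varphi^{-4h}$ also has odd order. Hence so does $\theta_3$. Finally, $\sigma$ permutes the four primes of $K(\sqrt5)$ above $p$ transitively. ∎

**Conclusion.** Take $p$ as in Lemma 6.3. Modulo each prime above $p$, every entry of
$$f_q/U=(y^2,\ \theta,\ 1,\ 1,\ \theta/\theta',\ 1,\ 1)$$
has odd order; for the first entry, note that $y$ reduces into $\mathbb F_p$. The 2-part of $\mathbb F_{p^2}^\times$ has order 8, and $h_p=(p-1)/2\equiv1\pmod8$. So $f_q^{h_p}/U$ has odd order modulo $p$.

The group $H_p$ is a set of representatives for $\mathbb F_p^\times/\pm1$. The table and (5) give
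$$f_p=(\pm p,\ \pm\varphi,\ \pm1,\ \pm1,\ \pm\varphi/\varphi',\ \pm1,\ \pm1).$$
By (6) and $p\equiv1\pmod q$, every entry of $f_p^h/U$ is $\pm1$ modulo $\mathfrak q$. Wherever the sign is negative, multiply that entry of $U$ by $\gamma^4$. This element is $-1$ modulo $\mathfrak q$ and has odd order modulo $p$.

The reduction of the modified $U$ agrees with $(f_q^{h_p},f_p^{h})$ up to an element of odd order. By Lemma 6.2, an odd power of the modified $U$ lies in $\mathcal E$. Lemma 6.1 now shows that $(p,q,1)$ satisfies (S). ∎
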